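\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}

\title{A one-page proof of the Felix--Kurlberg theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $c(q)$ be the probability that a uniformly random completely additive function modulo a prime $q$ omits a given nonzero value on $\{1,\dots,q-1\}$. In their work on the fixed points of $x\mapsto x^x$ modulo a prime, Felix and Kurlberg proved that $c(q)=1/e+O(1/\log\log q)$. We give a self-contained one-page proof of the stronger bound $|c(q)-1/e|\le 3/\log q$. We group the integers by largest prime factor and use only two terms of inclusion--exclusion in each group.
\end{abstract}

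\maketitle

\section{Introduction}

Let $q$ be an odd prime and let $p_1<\dots<p_d$ be the primes below $q$. To each integer $n=\prod_i p_i^{\mu_i(n)}$ with $1\le n<q$, attach the linear form
\[
L_n(v)=\sum_{i=1}^d\mu_i(n)v_i,\qquad v\in\F_q^d .
\]
Fix $x_0\in\F_q^\times$ and put
\[
c(q)=q^{-d}\,\#\{v\in\F_q^d:\ L_n(v)\ne x_0\text{ for all }1\le n<q\}.
\]
All logarithms are natural.

\subsection*{Previous results}
Kurlberg, Luca and Shparlinski \cite{KLS} introduced $c(q)$ to bound the number of primes $p\le N$ for which $x^x\equiv x\pmod p$ has no solution with $2\le x<p$. They proved that
\[
c(q)\le 1-\frac1{\zeta(2)}+\frac1{2\zeta(2)^2}+o(1)=0.576\ldots+o(1),
\]
and conjectured that $c(q)\to1/e$. The main theorem of Felix and Kurlberg \cite[Theorem~1.1]{FK} confirms this in the form
\begin{equation}\label{eq:FK}
c(q)=\frac1e+O\Bigl(\frac1{\log\log q}\Bigr).
\end{equation}
By the argument of \cite[\S2]{KLS}, the number of such primes is then at most $\pi(N)/(\log\log\log N)^{1-1/e+o(1)}$; see \cite[Corollary~1.2]{FK}. I know of no other proof of \eqref{eq:FK} in the literature, and of no better error term.

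\subsection*{What is new}
We give a much shorter proof of \eqref{eq:FK}. It also gives a smaller, explicit error term.

\begin{theorem}\label{thm:main}
For every odd prime $q$ and every $x_0\in\F_q^\times$,
\[
\Bigl|c(q)-\frac1e\Bigr|\le\frac{3}{\log q}.
\]
\end{theorem}

The proof in \cite{FK} carries inclusion--exclusion to a depth that grows with $q$. It must therefore control the rank of $k$-tuples of forms for unbounded $k$. To do so, it removes an exceptional set of integers, compares ranks over $\F_q$ and $\mathbb Q$ by Hadamard's inequality, and counts the multiplicatively dependent tuples of each rank by a case analysis and the divisor bound.

None of these steps is needed here. We reveal $v_1,v_2,\dots$ in turn, and at stage $i$ we impose the conditions for those $n$ whose largest prime factor is $p_i$. Each stage involves only $o(q)$ conditions, so two terms of inclusion--exclusion are already accurate. The complete proof is in Section~\ref{sec:proof} and quotes no outside result. Section~\ref{sec:extra} contains two complements that the proof does not use.

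\subsection*{Sources of the ideas}
Two-term inclusion--exclusion is the method of \cite[Lemma~3]{KLS}, where it is applied once, to all squarefree $n$ together. Grouping by largest prime factor is standard for random multiplicative functions; see Harper \cite{Harper}. Coordinates are revealed in a similar way in work on covering systems, such as \cite{BBMST}. Poisson approximation by conditioning on the past appears in Freedman \cite{Freedman} and Serfling \cite{Serfling}. The count in Step~3 is the one Erd\H{o}s \cite{Erdos} used to show that $\sum 1/p$ diverges.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Choose $v\in\F_q^d$ uniformly at random, and let $H_n$ be the event $L_n(v)=x_0$. Let $A_i$ be the set of $n\in\{2,\dots,q-1\}$ whose largest prime factor is $p_i$, and put $a_i=|A_i|/q$. Thus $\sum_i a_i=1-2/q$.

Let $E_i$ be the event that no $H_n$ with $n\in A_1\cup\dots\cup A_i$ occurs, and put $u_i=\PP(E_i)$. Then $u_0=1$, and $u_d=c(q)$ because $L_1(v)=0\ne x_0$.

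\medskip
\noindent\textbf{Step 1: one condition and two conditions.} We claim that
\begin{equation}\label{eq:basic}
\PP(E_{i-1}\cap H_n)=\frac{u_{i-1}}q\quad(n\in A_i),
\qquad
\PP(H_m\cap H_n)\le\frac1{q^2}\quad(m\ne n).
\end{equation}
All the exponents $\mu_j(n)$ lie in $[0,q)$, so they are determined by their residues modulo $q$. In particular, if $n\in A_i$, then $L_n$ involves only $v_1,\dots,v_i$, and the coefficient of $v_i$ is nonzero in $\F_q$. Whatever $v_1,\dots,v_{i-1}$ are, exactly one value of $v_i$ makes $H_n$ occur. As $E_{i-1}$ depends only on $v_1,\dots,v_{i-1}$, the first claim follows.

If $m\ne n$, then $L_m\ne L_n$. So $H_m$ and $H_n$ are distinct affine hyperplanes: they are disjoint if the forms are proportional, since $x_0\neq0$, and otherwise they meet in $q^{d-2}$ points. This gives the second claim.

\medskip
\noindent\textbf{Step 2: one prime at a time.} The difference $u_{i-1}-u_i$ is the probability of the union of the events $E_{i-1}\cap H_n$ over $n\in A_i$. By \eqref{eq:basic}, their probabilities sum to $a_iu_{i-1}$, and the probabilities of their pairwise intersections sum to at most $\binom{|A_i|}2q^{-2}\le a_i^2/2$. Truncating inclusion--exclusion after one term and after two terms gives
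\[
(1-a_i)u_{i-1}\ \le\ u_i\ \le\ (1-a_i)u_{i-1}+\tfrac12a_i^2 .
\]
The number $e^{-a_i}u_{i-1}$ lies in the same interval, because $0\le u_{i-1}\le1$ and $1-a\le e^{-a}\le1-a+a^2/2$ for $a\ge0$. Hence $|u_i-e^{-a_i}u_{i-1}|\le a_i^2/2$. Since $e^{-a_i}\le1$, induction gives
\[
\bigl|u_i-e^{-(a_1+\dots+a_i)}\bigr|\le\tfrac12(a_1^2+\dots+a_i^2).
\]
Taking $i=d$, and using $\sum_i a_i\le 1$ and $|e^{-1+2/q}-e^{-1}|\le2/q$, we obtain
\begin{equation}\label{eq:key}
\Bigl|c(q)-\frac1e\Bigr|\le\frac12\max_i a_i+\frac2q .
\end{equation}

\medskip
\noindent\textbf{Step 3: every $a_i$ is at most $4/\log q$.} Suppose first that $i\ge\frac14\log q$. Every element of $A_i$ is a multiple of $p_i$, so $a_i\le1/p_i\le1/i\le4/\log q$.

Now suppose that $i<\frac14\log q$. Every element of $A_i$ is a square less than $q$ times a divisor of $p_1\cdots p_i$. So $|A_i|\le2^i\sqrt q\le q^{3/4}$, and $a_i\le q^{-1/4}\le4/\log q$.

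The right side of \eqref{eq:key} is therefore at most $2/\log q+2/q\le3/\log q$. \qed

\section{Two complements}\label{sec:extra}

\subsection*{A smaller error term}
Let $\Psi(x,y)$ be the number of positive integers up to $x$ with no prime factor exceeding $y$. One may replace Erd\H{o}s's count in Step~3 by the standard bound
\begin{equation}\label{eq:psi}
\Psi(x,y)\ll x\exp\Bigl(-\frac{\log x}{2\log y}\Bigr)\qquad(x\ge y\ge2);
\end{equation}
see \cite[Chapter~III.5, Theorem~1]{Ten}.

\begin{corollary}
We have $c(q)=1/e+O\bigl(\exp(-\sqrt{(\log q)/2}\,)\bigr)$.
\end{corollary}

\begin{proof}
Put $t=\sqrt{(\log q)/2}$. If $\log p_i\ge t$, then $a_i\le1/p_i\le e^{-t}$. Otherwise \eqref{eq:psi} gives $a_i\le\Psi(q,p_i)/q\ll e^{-t}$. Now apply \eqref{eq:key}.
\end{proof}

\subsection*{The auxiliary theorem of Felix and Kurlberg}
The main tool in \cite{FK} is their Theorem~1.3, which they note may be of independent interest. It provides a set $\mathcal N\subseteq\{2,\dots,q-1\}$ of size $q+O(q/\log\log q)$ such that, for $k=o(\sqrt{\log\log q})$, at most $q^{k-3/2+o(1)}$ of the $k$-element subsets of $\mathcal N$ are multiplicatively dependent. We have bypassed this result, but it too has a short proof, and one can take $\mathcal N$ to be the whole interval.

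\begin{proposition}
Let $q\to\infty$ through the integers, and let $k=o(\sqrt{\log\log q})$. Then at most $q^{k-3/2+o(1)}$ of the $k$-element subsets of $\{2,\dots,q-1\}$ are multiplicatively dependent.
\end{proposition}

\begin{proof}
A dependent set has a subset $T$, of some size $j\ge2$, such that $\prod_{n\in T}n^{\alpha_n}=1$ with all $\alpha_n$ nonzero integers. There are at most $q^{k-j}$ choices for the elements outside $T$, and at most $k=q^{o(1)}$ choices for $j$. So it suffices to show that there are at most $q^{j-3/2+o(1)}$ choices for $T$, uniformly for $2\le j\le k$.

If $j=2$, then $T=\{m^a,m^b\}$ for integers $2\le m<\sqrt q$ and $1\le a<b\le\log q/\log2$. This gives at most $q^{1/2+o(1)}$ choices.

Let $j\ge3$. A prime dividing one element of $T$ must divide another. So the product $M<q^j$ of the elements of $T$ is squarefull, and has the form $r^2s^3$. Summing over $s$ shows that there are at most $\zeta(3/2)q^{j/2}$ choices for $M$. Every positive integer up to $x$ has at most $\exp(O(\log x/\log\log x))$ divisors \cite[Theorem~317]{HW}. Given $M$, the number of choices for $T$ is thus at most
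\[
\exp\bigl(O(k^2\log q/\log\log q)\bigr)=q^{o(1)}.
\]
Since $j/2\le j-3/2$, this completes the proof.
\end{proof}

The number of independent $k$-element subsets is therefore
\[
\binom{q-2}k+O\bigl(q^{k-3/2+o(1)}\bigr)=\frac{q^k}{k!}\Bigl(1+O\Bigl(\frac{k^2}q\Bigr)\Bigr),
\]
where we used $k!=q^{o(1)}$. This implies both estimates of \cite[Theorem~1.3]{FK}.

\end{document}
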